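\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cplx}{\mathbb{C}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\mL}{\mathrm{L}}
\newcommand{\mX}{\mathrm{X}}
\newcommand{\mY}{\mathrm{Y}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
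\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf Exact cloaking and arbitrary scattering matrices\\[6pt] for multimode waveguides with sound hard walls}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent\textbf{Abstract.}
We study time harmonic waves in a waveguide with sound hard walls, in any dimension $d\ge2$ and with any number of propagating modes. We prove that unitarity and symmetry are the only constraints on the scattering matrix. Given a Lipschitz waveguide, finitely many wavenumbers and a symmetric unitary matrix for each of them, all these matrices can be realised exactly by modifying the wall near one prescribed point. In particular, every sound hard obstacle can be made perfectly invisible to all incident modes. No wavenumber is excluded, not even the thresholds. The result extends to any sequence of wavenumbers tending to infinity, with a boundary which is Lipschitz except at one point. This is optimal, because a non trivial waveguide is invisible at only finitely many wavenumbers in each bounded interval. The construction uses clusters of small Helmholtz resonators tuned to behave as multipoles.

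\section{Introduction}

Far from a defect, the acoustic field in a waveguide reduces to a finite sum of modes. At a given wavenumber, all that a distant observer can learn is therefore contained in a finite matrix $\bS$, the scattering matrix, which is unitary and symmetric. The defect is \emph{perfectly invisible} when $\bS$ equals the scattering matrix of the straight guide. This article is concerned with the matrices that can be obtained by acting only on the shape of sound hard walls.

Non reflecting deformations of the walls were constructed in \cite{BoNa13} by an implicit function argument, which leaves a possible phase shift in transmission (see also \cite{ChNa16} for collections of small obstacles). Bonnet-Ben Dhia, Chesnel and Nazarov \cite{BoCN18} removed the phase shift. For a two-dimensional strip and a wavenumber at which a single mode propagates, they obtained perfect invisibility by tuning three thin chimneys. They also proved that a given defect cannot be invisible at low frequency. Other monomode examples, based on symmetry, appear in \cite{ChNP18,ChPa18}. The harder task of hiding a given obstacle is considered in \cite{ChHN22}, where thin resonators produce approximate cloaking, again in dimension two and with one mode. For penetrable obstacles, \cite{BeBC21} develops a continuation method which can be implemented with several modes and is completely justified with one. We refer to \cite{Ches25} for a survey.

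Perfect invisibility with sound hard walls and several modes is raised as an open problem at the end of \cite{BoCN18}. The difficulty pointed out there is that the linearised problem is degenerate at every wavenumber. Indeed, a weak chimney at a point $M$ acts through the products $u(M)u'(M)$ of unperturbed fields. Along the straight wall, each mode contributes a copy of the identity $\cos^2+\sin^2=1$, so that these products are linearly dependent as soon as there are two modes.

We solve this problem as a particular case of a general statement: any Lipschitz waveguide can be modified near any point of its boundary so as to have prescribed symmetric unitary scattering matrices at prescribed wavenumbers.

Let us describe the method. Imposing a scattering matrix of size $n$ amounts to creating a kernel of dimension $n$ for a self-adjoint problem in a bounded domain. A small Helmholtz resonator acts on this problem as a point source whose strength is a free real parameter. We do not linearise with respect to these strengths. Instead we gather the resonators in $n$ clusters, with $i$ resonators in the $i$-th one, and we tune each cluster so that it supports a resonant multipole of order $i-1$. The lower order coefficients of the multipoles are chosen to cancel their mutual interactions. This is a \emph{linear} problem, which is solvable thanks to unique continuation. The $n$ multipoles then give the required kernel, and the clusters contain $n(n+1)/2$ resonators, one per real degree of freedom of $\bS$.

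Some ingredients are borrowed. Obtaining exact values from an asymptotic model by a fixed point argument is the strategy of \cite{BoNa13,BoCN18}, and tuning near a resonance to get an effect of order one is that of \cite{ChHN22}. The transversality condition which makes a multiple eigenvalue stable is due to Arnold and Colin de Verdi\`ere \cite{CdV88}. Small appendages and intermediate value arguments are used to prescribe eigenvalues in \cite{HeKP97,CaKh22}.

Section \ref{SecSetting} contains the notation and the statements. In Section \ref{SecObstruction} we show that invisibility cannot hold on too large a set of wavenumbers. Section \ref{SecConstruction} presents the construction, the asymptotic analysis being justified in Section \ref{SecJustif}. We end with some comments and open questions. The main results are Theorem \ref{MainThm} and Corollary \ref{MainCor}.

\section{Setting}\label{SecSetting}

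Let $d\ge2$ and let $\om\subset\R^{d-1}$ be a bounded connected open set with Lipschitz boundary. Set $\Om^0:=\{z=(x,y)\in\R\times\om\}$. We call \emph{waveguide} a connected open set $\Om\subset\R^d$ which coincides with $\Om^0$ outside a bounded set and such that, for large $L$, the embedding $\mH^1(\Om_L)\subset\mL^2(\Om_L)$ is compact, where $\Om_L:=\{z\in\Om\,|\,|x|<L\}$. Compactness holds in particular when $\partial\Om$ is Lipschitz. We say that $\Om$ is \emph{trivial} if it differs from $\Om^0$ by a set of measure zero. For $k>0$, we consider the problem
\begin{equation}\label{Pb}
\Delta u+k^2u=0\ \mbox{ in }\Om,\qquad \partial_\nu u=0\ \mbox{ on }\partial\Om .
\end{equation}
It is understood in the weak sense: $u$ is in $\mH^1(\Om_L)$ for all $L$, and $\int_\Om\nabla u\cdot\nabla v-k^2uv\,dz=0$ for all $v\in\mH^1(\Om)$ with bounded support.

We list the orthonormal real Neumann eigenpairs of $\om$ twice, once for each outlet. This gives $(\lambda_m,\varphi_m)_{m\ge1}$ with $0=\lambda_1=\lambda_2<\lambda_3=\lambda_4\le\cdots$, where $\varphi_m$ is taken equal to zero in the outlet to which it does not belong. Let $n=n(k)$ be the number of $m$ such that $\lambda_m\le k^2$. For $m\le n$, set $\beta_m:=\sqrt{k^2-\lambda_m}$ and
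\[
w_m(s):=(2\beta_m)^{-1/2}e^{i\beta_ms}\ \mbox{ if }\beta_m>0,\qquad w_m(s):=2^{-1/2}(1+is)\ \mbox{ if }\beta_m=0 .
\]
In both cases $\overline{w_m}w_m'-\overline{w_m'}w_m=i$. The wave $w_m(|x|)\varphi_m(y)$ is outgoing and its conjugate is incoming. The \emph{scattering matrix} $\bS=\bS(\Om,k)$ is defined by the property that for each $\alpha\in\Cplx^n$, there is a solution of (\ref{Pb}) such that
\begin{equation}\label{Decompo}
u=\sum_{m=1}^n\Big(\alpha_m\overline{w_m(|x|)}+(\bS\alpha)_m\,w_m(|x|)\Big)\varphi_m(y)+\tilde u\qquad\mbox{for large }|x|,
\end{equation}
with $\tilde u$ exponentially decaying. By conservation of the energy flux, at most one matrix has this property. Classically it exists, and it is unitary and symmetric (see e.g. \cite[Chap. 5]{NaPl94}). A \emph{trapped mode} is a non zero solution with $\alpha=0$. We say that $\Om$ is \emph{perfectly invisible} at $k$ if $\bS(\Om,k)=\bS(\Om^0,k)$.

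\begin{theorem}\label{MainThm}
Let $\Om$ be a waveguide with Lipschitz boundary and let $\mathcal U$ be a neighbourhood of a point of $\partial\Om$. Let $0<k_1<k_2<\cdots$ be a finite sequence, or an infinite sequence tending to $+\infty$. For each $j$, let $\bS_j$ be a symmetric unitary matrix of size $n_j:=n(k_j)$. Then there is a waveguide $\Om'\supsetneq\Om$ with $\Om'\setminus\Om\subset\mathcal U$ such that
\[
\bS(\Om',k_j)=\bS_j\qquad\mbox{for all }j .
\]
It is obtained by flattening a piece of the wall and attaching to it disjoint resonators, each with a single neck. If the sequence is finite, there are finitely many resonators, $\partial\Om'$ is Lipschitz and there is no trapped mode at any $k_j$. If it is infinite, $\partial\Om'$ is Lipschitz except at one point.
\end{theorem}

Taking $\bS_j=\bS(\Om^0,k_j)$ and using Proposition \ref{PropObstruction} below, we obtain the following.

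\begin{corollary}\label{MainCor}
Let $\mathcal K\subset(0;+\infty)$. There is a non trivial waveguide which is perfectly invisible at every $k\in\mathcal K$ if and only if $\mathcal K\cap(0;R)$ is finite for all $R>0$. In that case, every Lipschitz waveguide can be made perfectly invisible at all $k\in\mathcal K$ by a modification of its boundary near any prescribed point.
\end{corollary}

We now reformulate the constraint $\bS(\Om,k)=\bS$, for a given symmetric unitary $\bS$, in a bounded domain. Set $\bW(s):=\diag(w_m(s))$ and $F(s):=\overline{\bW(s)}+\bW(s)\bS$ for $s\in\R$. The function $F$ extends to an entire function. At $s=i/2$, the extension of the diagonal matrix $\bW^{-1}\overline{\bW}$ has entries $e^{\beta_m}$ or $3$, all larger than one, so that $F(i/2)$ is invertible. Thus $F(L)$ is invertible for $L$ outside a discrete set. Pick such an $L$, with $\Om=\Om^0$ for $|x|\ge L-1$. The identities $\overline F=F\,\overline{\bS}$ and $F^\top F'-(F')^\top F=i\bS-i\bS=0$ show that
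\[
\Lambda:=F'(L)F(L)^{-1}
\]
is real and symmetric. With $\Sigma:=\{-L,L\}\times\om$ and $u_m:=\int_\Sigma u\varphi_m\,dy$, define on the real space $\mH^1(\Om_L)$ the bounded symmetric form
\begin{equation}\label{Form}
a(u,v):=\int_{\Om_L}\nabla u\cdot\nabla v-k^2uv\,dz+\sum_{m>n}\sqrt{\lambda_m-k^2}\,u_mv_m-\sum_{m,m'\le n}\Lambda_{mm'}u_mv_{m'} .
\end{equation}
It is the sum of a coercive and a compact form, so its kernel $\cN$ has finite dimension.

\begin{lemma}\label{LemReduction}
We have $\bS(\Om,k)=\bS$ if and only if $u\mapsto(u_1,\dots,u_n)$ maps $\cN$ onto $\R^n$. If this map is bijective, there is no trapped mode.
\end{lemma}
\begin{proof}
For a complex valued $u\in\mH^1(\Om_L)$, set $\alpha:=F(L)^{-1}(u_1,\dots,u_n)^\top$ and extend $u$ to $|x|>L$ by
\[
\sum_{m\le n}(F(|x|)\alpha)_m\varphi_m+\sum_{m>n}u_m\,e^{-\sqrt{\lambda_m-k^2}(|x|-L)}\varphi_m .
\]
The extension solves (\ref{Pb}) if and only if $a(u,\cdot)=0$, and every solution of the form (\ref{Decompo}) is obtained in this way. Since $a$ is real, the result follows.
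\end{proof}

\section{Obstruction to invisibility on large sets of wavenumbers}\label{SecObstruction}

Denote by $T(k)$ the entry of $\bS(\Om,k)$ describing the transmission of the plane wave $e^{ikx}$ into itself. Perfect invisibility implies $T(k)=1$.

\begin{proposition}\label{PropObstruction}
If $\Om$ is a non trivial waveguide, then for each $R>0$ the equation $T(k)=1$ has finitely many solutions in $(0;R)$.
\end{proposition}
\begin{proof}
$\star$ We first exclude small $k$. This part is \cite[Proposition 3.1]{BoCN18}, which we reprove because $\Om$ need not be Lipschitz. Assume $k^2<\lambda_3$ and $T(k)=1$. There is no reflection, so (\ref{Pb}) has a solution $u=u_i+u_s$ where $u_i=e^{ikx}$ and where $u_s$ decays exponentially and has zero mean on the cross-sections located at $|x|\ge L$. Set $b_\ell(u,v):=\int_{\Om_\ell}\nabla u\cdot\nabla\overline v-k^2u\overline v\,dz$. We have $b_\ell(u_i,u_i)=0$. Moreover $b_\ell(u,u_i)$ and $b_\ell(u,u)$ reduce to integrals at $x=\pm\ell$, whose sum tends to zero as $\ell\to+\infty$. Hence $\|\nabla u_s\|^2_{\mL^2(\Om)}=k^2\|u_s\|^2_{\mL^2(\Om)}$.

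On the other hand, the zero mean condition gives $\|\nabla u_s\|^2_{\mL^2(\Om)}\ge\mu\|u_s\|^2_{\mL^2(\Om)}$ with $\mu>0$ independent of $k$. In the outlets this is because $\lambda_3>0$, and in $\Om_L$ it follows from compactness and connectedness. If $k^2<\mu$, we obtain $u_s=0$. Then (\ref{Pb}) reads $\int_\Om\partial_x(e^{ikx}v)\,dz=0$ for all $v\in C_0^\infty(\R^d)$. Thus the indicator function of $\Om$ does not depend on $x$, and $\Om$ is trivial.

$\star$ For $\Re e\,k>0$ and $\Im m\,k>0$, the scattering problem in $\Om_L$ is associated with the form $b_L(u,v)-i\sum_{m\ge1}\sqrt{k^2-\lambda_m}\,u_m\overline{v_m}$, the roots being taken in the open first quadrant. The corresponding operator is Fredholm of index zero, and it is injective because its imaginary part is negative. So $T$ is holomorphic in this quadrant. Near any $k_0>0$, the operator extends holomorphically in the variable $k$, or in the variable $\sqrt{k^2-k_0^2}$ if $k_0^2$ is one of the $\lambda_m$. By the analytic Fredholm theorem, $T$ extends meromorphically in that variable, and the extension equals the transmission coefficient for all $k>0$ outside a discrete set. If the solutions of $T(k)=1$ accumulated at some $k_0>0$, we would have $T\equiv1$ in the quadrant, hence $T(k)=1$ for arbitrarily small $k>0$. This contradicts the first step.
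\end{proof}

\begin{remark}\label{RmkLipschitz}
For infinite sequences, one cannot require $\partial\Om'$ to be Lipschitz in Theorem \ref{MainThm}. Fix $L$ with $\mathcal U\subset\{|x|<L-1\}$ and choose $\bS_j=-\bW'(L)^{-1}\overline{\bW'(L)}$, so that $\Lambda=0$. The eigenvalues of (\ref{Form}) relative to $\mL^2(\Om'_L)$ are then strictly decreasing functions of $k$, and each $k_j$ is a zero of one of them. By the min-max principle, the number of $k_j\le k$ is at most the number of Neumann eigenvalues of $\Om'_L$ in $[0;k^2]$. For a Lipschitz domain this is $O(k^d)$, which rules out for instance $k_j=\ln(1+j)$.
\end{remark}

\section{Construction of waveguides with prescribed scattering matrices}\label{SecConstruction}

We prove Theorem \ref{MainThm} by treating the wavenumbers one after the other. We may assume that $\mathcal U$ is bounded. We fix one $L$ which is admissible for all the pairs $(k_j,\bS_j)$ and such that $\mathcal U\subset\{|x|<L-1\}$. We denote by $a_j$ the corresponding forms (\ref{Form}) and by $\cN_j$ their kernels. Functions and matrices are real unless otherwise stated.

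\subsection{Setting of the problem}

In suitable Cartesian coordinates $\xi=(\xi',\xi_d)$, the set $\Om$ is given near the chosen boundary point by $\xi_d<g(\xi')$, with $g$ Lipschitz. Replace $g$ by $(1-\chi)g+\chi h$, where $\chi$ is a cut-off function with small support and $h$ is a constant slightly larger than $g$ on this support. After a translation, we get a Lipschitz waveguide $\Om^*\supset\Om$, with $\Om^*\setminus\Om\subset\mathcal U$, which coincides with $\{\xi_d<0\}$ in a ball $B\subset\mathcal U$ centred at $\xi=0$. If the wall is already flat, we take $\Om^*=\Om$. Let $B_1,B_2,\dots\subset B$ be balls centred on $\{\xi_d=0\}$, with disjoint closures, which shrink to $0$. Let $\Gamma_J$ be the intersection of $\{\xi_d=0\}$ with the ball concentric to $B_J$ and of half its radius.

A \emph{resonator} for $k_J$, with foot $M\in\Gamma_J$, size $\eps$ and height parameter $\tau\in[1/2;2]$, is the union of a neck and a cavity,
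\begin{equation}\label{Resonator}
\sS:=\Upsilon\times[0;\eps],\qquad \sC:=\Upsilon'\times(\eps;\eps+\tau\eps).
\end{equation}
Here $\Upsilon\subset\Upsilon'$ are the balls of $\R^{d-1}$ centred at $M$ with measures $k_J^2\eps^{d+1}$ and $\eps^{d-1}$, and $\eps$ is so small that the resonator lies in $B_J$. We set
\[
\kappa:=|\Upsilon|/\eps=k_J^2\eps^d .
\]
Following the terminology of \cite{BoCN18}, we call \emph{garden} the union $\Om(t)$ of $\Om^*$ and finitely many disjoint resonators. The vector $t$ gathers their height parameters. Stretching the cavities along $\xi_d$ identifies all the spaces $\mH^1(\Om_L(t))$. The forms $a_j$ then depend smoothly on $t$, and
\begin{equation}\label{Derivative}
\partial_{t_p}a_j(u,v)=t_p^{-1}\int_{\sC_p}\nabla_{\xi'}u\cdot\nabla_{\xi'}v-\partial_{\xi_d}u\,\partial_{\xi_d}v-k_j^2uv\,d\xi .
\end{equation}

Consider finitely many symmetric forms or matrices $\bM_j(s)$ of class $C^1$ in a parameter $s$. We say that this family is \emph{regular} at $s^*$ if the linear map
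\[
\dot s\ \mapsto\ \Big(\big(d\bM_j(s^*)\dot s\big)\big|_{\ker\bM_j(s^*)}\Big)_j
\]
is onto the product of the spaces of symmetric forms on the kernels.

\begin{lemma}\label{LemStability}
Let $(\bM_j(s))_j$ be a family of matrices which is regular at $s^*$. There is a continuous map $\bE\mapsto s(\bE)$, defined for small families $\bE=(\bE_j)_j$ of symmetric matrices, with $s(0)=s^*$, such that $\ker(\bM_j(s(\bE))+\bE_j)$ has the same dimension as $\ker\bM_j(s^*)$ and converges to it as $\bE\to0$.
\end{lemma}
\begin{proof}
The Schur complement of $\bM_j(s)+\bE_j$ on $\ker\bM_j(s^*)$ is of class $C^1$ near $(s^*,0)$ and vanishes at this point. Its differential in $s$ there is the restriction of $d\bM_j(s^*)$ to the kernel. By the implicit function theorem, we can cancel all these Schur complements at once.
\end{proof}

We say that a garden $\Om(t^*)$ is \emph{tuned up to order $J$} if
\begin{itemize}
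\item for each $j\le J$, the map $u\mapsto(u_1,\dots,u_{n_j})$ is a bijection from $\cN_j$ to $\R^{n_j}$;
\item the family $(a_j(t))_{j\le J}$ is regular at $t^*$.
\end{itemize}
The preimage of the canonical basis of $\R^{n_j}$ is called the \emph{normalised basis} of $\cN_j$. The waveguide $\Om^*$ is tuned up to order $0$. Our goal is the following induction step.

\begin{proposition}\label{PropInduction}
Let $\Om(t^*)$ be tuned up to order $J-1$, with all its resonators in $B_1\cup\dots\cup B_{J-1}$. Set $P:=n_J(n_J+1)/2+\dim\cN_J$. There are distinct points $M_1,\dots,M_P\in\Gamma_J$ with the following property. Denote by $\Om^\eps(t,\tau)$ the garden obtained by adding to $\Om(t)$ the resonators for $k_J$ with feet $M_p$, size $\eps$ and height parameters $\tau_p$. For small $\eps$, there are $(t^\eps,\tau^\eps)$, tending to $(t^*,(1,\dots,1))$ as $\eps\to0$, such that $\Om^\eps(t^\eps,\tau^\eps)$ is tuned up to order $J$. Moreover, for $j<J$, the $\mH^1$ norms of the elements of the normalised basis of $\cN_j$ converge to their values in $\Om(t^*)$.
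\end{proposition}

\subsection{Asymptotic model}

Fix $j\le J$ and drop this index. Write $\Gamma:=\Gamma_J$. If $u\in\cN$ and $u_m=0$ for all $m$, then the extension of $u$ by zero solves (\ref{Pb}), so $u=0$ by unique continuation. Therefore there is $r\ge n$ such that $\Pi u:=(u_1,\dots,u_r)$ is injective on $\cN$ at $t=t^*$. For a small $\sigma>0$, which we fix, the form
\[
\tilde a(u,v):=a(u,v)+\sigma\,\Pi u\cdot\Pi v
\]
is invertible at $t^*$, since its Schur complement on $\cN$ is $\sigma\,\Pi u\cdot\Pi v+O(\sigma^2)$. It remains invertible for $t$ in a small closed ball centred at $t^*$, to which we restrict ourselves.

Define $U=(U_1,\dots,U_r)^\top$ by $\tilde a(U_m,v)=v_m$ for all $v$, and the symmetric matrix
\[
\bA(t):=\sigma^{-1}\mathrm{Id}-\big(\tilde a(U_m,U_{m'})\big)_{m,m'\le r}.
\]
The map $\alpha\mapsto\phi=\alpha\cdot U$ is a bijection from $\ker\bA(t)$ to $\ker a(t)$, with inverse $\alpha=\sigma\Pi\phi$. Moreover $\partial_t\bA_{mm'}=\partial_ta(U_m,U_{m'})$. Hence regularity for the forms $a_j(t)$ is equivalent to regularity for the matrices $\bA_j(t)$.

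Let $\Phi$ be a real radial fundamental solution of $-\Delta-k^2$. Let $\chi\in C_0^\infty(B_J)$ be even in $\xi_d$ and equal to one near $\overline\Gamma$. For $M\in\Gamma$, set $G(\cdot,M):=2\chi\Phi(\cdot-M)+G_{\rm reg}(\cdot,M)$, where $G_{\rm reg}(\cdot,M)\in\mH^1(\Om_L(t))$ solves
\[
\tilde a(G_{\rm reg}(\cdot,M),v)=2\int_{\Om_L(t)}v\,[\Delta,\chi]\Phi(\cdot-M)\,dz\qquad\mbox{for all }v.
\]
This is the Green function: $\tilde a(G(\cdot,M),v)=v(M)$ when $v$ is smooth near $M$. On $\Gamma\times\Gamma$, the kernel $G$ is symmetric and $G_{\rm reg}$ is smooth.

For distinct points $M_1,\dots,M_P\in\Gamma$ and $Z\in\R^P$, let $\bB(t,Z)$ be the symmetric matrix of size $r+P$ whose quadratic form is
\begin{equation}\label{Model}
(\alpha,q)\ \mapsto\ \alpha^\top\bA(t)\alpha-2\sum_pq_p\,\alpha\cdot U(M_p)+\sum_pZ_pq_p^2-\sum_{p\ne p'}G(M_p,M_{p'})q_pq_{p'} .
\end{equation}
It describes point sources of amplitudes $q_p$ with free self-interactions $Z_p$. To relate it to the resonators, let $e_p$ be the function equal to $\xi_d/\eps$ in the new neck $\sS_p$, to $1$ in the new cavity $\sC_p$ and to $0$ elsewhere. Note that $\|e_p\|_{\mH^1}=O(\kappa^{1/2})$. Let $\mX^\eps$ be the space of functions of $\mH^1(\Om_L^\eps(t,\tau))$ with zero mean on each new cavity, and let $a^\eps$ be the form (\ref{Form}) in $\Om_L^\eps(t,\tau)$. The next result is proved in Section \ref{SecJustif}.

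\begin{proposition}\label{PropAsymptotics}
For small $\eps$, there are functions $U_m^\eps,G_p^\eps\in\mX^\eps$ and a symmetric matrix $\bB^\eps(t,\tau)$ of size $r+P$, continuous in $(t,\tau)$, such that
\begin{equation}\label{Ansatz}
(\alpha,q)\ \mapsto\ \phi=\sum_{m=1}^r\alpha_mU_m^\eps+\sum_{p=1}^Pq_p(G_p^\eps+\kappa^{-1}e_p)
\end{equation}
is a bijection from $\ker\bB^\eps$ to $\ker a^\eps$, with $\alpha=\sigma\Pi\phi$. As $\eps\to0$, uniformly in $t$ and $\tau\in[1/2;2]^P$:
\begin{itemize}
\item[i)] the last $P$ diagonal entries $Z_p^\eps$ of $\bB^\eps$ satisfy $\kappa Z_p^\eps=1-\tau_pk^2/k_J^2+o(1)$;
\item[ii)] $\bB^\eps(t,\tau)-\bB(t,Z^\eps)\to0$;
\item[iii)] $U_m^\eps-U_m\to0$ in $\mH^1(\Om_L(t))$, the $\mH^1$ norm of $U_m^\eps$ in the new resonators tends to zero, and $\|G_p^\eps\|_{\mH^1}=o(\kappa^{-1/2})$.
\end{itemize}
\end{proposition}

\subsection{Clusters of point sources}

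In this paragraph $j=J$ and $t=t^*$. We show that the model problem can be solved.

\begin{proposition}\label{PropModel}
With $P=n(n+1)/2+\dim\cN$, there are distinct points $M_1,\dots,M_P\in\Gamma$ and $Z^*\in\R^P$ such that $(\alpha,q)\mapsto(\alpha_1,\dots,\alpha_n)$ is a bijection from $\ker\bB(t^*,Z^*)$ to $\R^n$ and $Z\mapsto\bB(t^*,Z)$ is regular at $Z^*$.
\end{proposition}

We need two lemmas. We call \emph{multipole} a non zero distribution $\ell$ on $\Gamma$ supported at one point, and we write $G\ell(z):=\ell(G(z,\cdot))$.

\begin{lemma}\label{LemIndependence}
Let $\ell_1,\dots,\ell_i$ be multipoles supported at distinct points. On $\Gamma$ minus these points, the functions $U_1,\dots,U_r,G\ell_1,\dots,G\ell_i$ are real analytic. They are linearly independent on each non empty open subset of this set.
\end{lemma}
\begin{proof}
Away from the supports, these functions extend across $\Gamma$ by even reflection as solutions of the Helmholtz equation, which gives analyticity. Suppose that $\psi=\alpha\cdot U+\sum_mc_mG\ell_m$ vanishes on an open subset of $\Gamma$. Its Cauchy data vanish there, so $\psi=0$ in $\Om_L(t^*)$.

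Write $\ell_m=Q(\partial_{\xi'})\delta_M$ with a polynomial $Q\ne0$. Near $M$, the reflected function is $2c_mQ(\partial_{\xi'})\Phi(\cdot-M)$ plus a smooth solution. This expression defines a distribution supported at $M$, whose image by $-\Delta-k^2$ is $2c_mQ(\partial_{\xi'})\delta_M$. By Fourier transform, the polynomial $|\varsigma|^2-k^2$ divides $c_mQ(i\varsigma')$. The latter does not depend on $\varsigma_d$, so $c_m=0$. Finally $\alpha\cdot U=0$ gives $\alpha\cdot\Pi v=0$ for all $v$, that is $\alpha=0$.
\end{proof}

If $A$ is a symmetric matrix and $Ac=0$ for a vector $c$ with non zero entries, then
\begin{equation}\label{GroundState}
y^\top Ay=-\sum_{p<p'}A_{pp'}\,c_pc_{p'}\Big(\frac{y_p}{c_p}-\frac{y_{p'}}{c_{p'}}\Big)^2 ,
\end{equation}
as one checks by expanding the squares. The following lemma will guarantee that a cluster has only one resonant mode.

\begin{lemma}\label{LemPositivity}
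Let $m\ge1$ and $c_p:=(-1)^p\binom mp$ for $0\le p\le m$. For a function $g$, let $Q_g(y)$ be the right hand side of (\ref{GroundState}) with $A_{pp'}=g(p'-p)$. Then $Q_1(y)=(\sum_py_p)^2$. Moreover, if $y\notin\R c$, we have $Q_g(y)>0$
\begin{itemize}
\item for $g(s)=s^{2-d}$ with $d\ge3$;
\item for $g(s)=-\ln s$, provided that $\sum_py_p=0$.
\end{itemize}
\end{lemma}
\begin{proof}
The first claim follows from $\sum_pc_p=0$. Next take $g(s)=\vartheta^s$ with $\vartheta\in(0;1)$. Set $\mathbb H:=(\vartheta^{|p-p'|})_{0\le p,p'\le m}$ and $\psi^{(m)}:=\mathbb Hc$. We have
\[
\psi^{(m)}_0=(1-\vartheta)^m,\qquad\psi^{(m)}_m=(\vartheta-1)^m,\qquad\psi^{(m)}_p=\psi^{(m-1)}_p-\psi^{(m-1)}_{p-1}\quad\mbox{for }0<p<m .
\]
By induction, the entries of $\psi:=\psi^{(m)}$ satisfy $(-1)^p\psi_p>0$. Thus $\mathbb D:=\diag(c_p/\psi_p)$ is positive definite, and $(\mathbb D-\mathbb H^{-1})\psi=0$. The matrix $\mathbb H$ is positive definite, and $\mathbb H^{-1}$ is tridiagonal with off-diagonal entries $-\vartheta/(1-\vartheta^2)$. Since $\psi_p\psi_{p+1}<0$, formula (\ref{GroundState}) shows that $\mathbb D-\mathbb H^{-1}\ge0$, with kernel $\R\psi$. It follows that $\mathbb H-\mathbb D^{-1}=\mathbb H(\mathbb D-\mathbb H^{-1})\mathbb D^{-1}$ is non negative, with kernel $\R c$. By (\ref{GroundState}) again, its quadratic form is $Q_g$. So $Q_g(y)>0$ for $y\notin\R c$. We conclude with the formulas
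\[
s^{2-d}=\frac1{(d-3)!}\int_0^\infty e^{-\lambda s}\lambda^{d-3}\,d\lambda,\qquad-\ln s=\int_0^\infty(e^{-\lambda s}-e^{-\lambda})\,\frac{d\lambda}\lambda .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropModel}]
$\star$ \emph{Elimination of $\alpha$.} Set $\rho:=\dim\ker\bA=\dim\cN$. By Lemma \ref{LemIndependence}, there are points $M_1,\dots,M_\rho\in\Gamma$ such that $\alpha\mapsto(\alpha\cdot U(M_p))_{p\le\rho}$ is a bijection from $\ker\bA$ to $\R^\rho$. The matrix $\hat\bA$ given by (\ref{Model}) for these points and $Z=0$ is invertible. Indeed, if $(\alpha,q)$ is in its kernel, then $\bA\alpha=\sum_pq_pU(M_p)$. Pairing with $\ker\bA$ gives $q=0$. Then $\alpha\in\ker\bA$ and $\alpha\cdot U(M_p)=0$ for all $p$, so $\alpha=0$.

We keep these points, with $Z_p=0$. On the rest of $\Gamma$, set $\hat U:=(U^\top,G(\cdot,M_1),\dots,G(\cdot,M_\rho))^\top$ and
\[
K(M,M'):=G(M,M')+\hat U(M)^\top\hat\bA^{-1}\hat U(M'),
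\]
and let $\Theta$ be the vector of the first $n$ components of $\hat\bA^{-1}\hat U$. Now add further points, and eliminate $(\alpha,q_1,\dots,q_\rho)$ in $\bB$. We are left with a matrix $\bM$, indexed by the new points, whose off-diagonal entries are $-K(M_p,M_{p'})$ and whose diagonal is free. On the kernel we have $(\alpha_1,\dots,\alpha_n)^\top=\sum_{p>\rho}q_p\Theta(M_p)$. It is therefore enough to find $n(n+1)/2$ points and a diagonal such that
\begin{itemize}
\item[(a)] $q\mapsto\sum_pq_p\Theta(M_p)$ is a bijection from $\ker\bM$ to $\R^n$;
\item[(b)] $\bM$ is regular with respect to its diagonal.
\end{itemize}
For multipoles supported away from $M_1,\dots,M_\rho$, the function $K\ell-G\ell$ is a combination of the components of $\hat U$. Hence Lemma \ref{LemIndependence}, applied after adjoining $\delta_{M_1},\dots,\delta_{M_\rho}$, shows that $\Theta_1,\dots,\Theta_n,K\ell_1,\dots,K\ell_i$ are analytic and linearly independent on any ball of $\Gamma$ which avoids all these points.

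\medskip
$\star$ \emph{Non interacting multipoles.} We construct by induction on $i=1,\dots,n$ curves $\gamma_i$ in $\Gamma$ with $\gamma_i'(0)\ne0$, and multipoles at distinct points $\gamma_i(0)$,
\[
\ell_i(f)=\sum_{m=0}^{i-1}b_{i,m}\,(f\circ\gamma_i)^{(m)}(0),\qquad b_{i,i-1}=1,
\]
such that $\ell_i(K\ell_{i'})=0$ for $i'<i$ and the vectors $\ell_i(\Theta)\in\R^n$ are linearly independent.

At step $i$, pick a non zero $\alpha\in\R^n$ orthogonal to $\ell_1(\Theta),\dots,\ell_{i-1}(\Theta)$. The $i$ functions $K\ell_1,\dots,K\ell_{i-1},\alpha\cdot\Theta$ are independent on a ball avoiding the previous points. So their evaluation matrix at some $i$ points of this ball is invertible. By the Weierstrass theorem, there is a non constant polynomial curve in the ball which passes arbitrarily close to these points. Along it, the $i$ functions are analytic and independent. Consequently their Wronskian, and that of the first $i-1$ of them, do not vanish identically. We choose the origin of the parameter where these two Wronskians and the velocity are non zero, and we call $\gamma_i$ the resulting curve.

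The Wronskian of size $i-1$ is the determinant of the linear system $\ell_i(K\ell_{i'})=0$, $i'<i$, in the unknowns $b_{i,0},\dots,b_{i,i-2}$. This determines $\ell_i$. The Wronskian of size $i$ being non zero, we have $\ell_i(\alpha\cdot\Theta)\ne0$. Thus $\ell_i(\Theta)$ is independent of the previous vectors.

Call $b^*$ the family of coefficients $(b_{i,m})_{m\le i-2}$ just found. We now keep the curves fixed and let $b$ vary. For $\theta=(b,\zeta)$ with $\zeta\in\R^n$, let $\bT^0(\theta)$ be the symmetric $n\times n$ matrix with diagonal $\zeta$ and off-diagonal entries $-\ell_i(K\ell_{i'})$. It vanishes at $\theta^*:=(b^*,0)$. Its differential there is block triangular, the diagonal blocks being the identity and, up to sign, the above Wronskian matrices. So this differential is a bijection onto the symmetric matrices.

\medskip
$\star$ \emph{Discretisation.} For small $\eta>0$, the $i$-th cluster consists of the $i$ points $M_{i,p}:=\gamma_i(p\eta)$, $0\le p\le i-1$. Replacing derivatives by finite differences, we set
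\[
c^i_p:=\sum_{m=p}^{i-1}b_{i,m}\,\eta^{-m}(-1)^{m-p}\binom mp .
\]
Then $\sum_pc_p^if(M_{i,p})\to\ell_i(f)$ for smooth $f$, and
\begin{equation}\label{Binomial}
\eta^{i-1}c_p^i=(-1)^{i-1-p}\binom{i-1}p+O(\eta).
\end{equation}
In particular $c^i_p\ne0$. Let $\bM_{ii}$ be the block of $\bM$ associated with the $i$-th cluster. We define its diagonal by
\begin{equation}\label{Diagonal}
\bM_{ii}\,c^i=(0,\dots,0,\zeta_i/c^i_{i-1})^\top .
\end{equation}
Then $\bM=\bM(\theta)$ is holomorphic in a fixed small complex neighbourhood of $\theta^*$, and the estimates below are uniform in this neighbourhood. Let $\mY_i$ be the space of vectors $y$ carried by the $i$-th cluster with $y_{i-1}=0$. It is a complement of $c^i$. We equip it with the norm
\[
\|y\|_\eta^2:=|y|^2+|\ln\eta|\,\Big|\sum_py_p\Big|^2 .
\]

Let $i\ge2$. The restriction of $\bM_{ii}$ to $\mY_i$ does not depend on $\zeta_i$, so it is given by (\ref{GroundState}) with $c=c^i$. That formula is invariant under scaling of $c$. For $p\ne p'$, the singularity of $\Phi$ gives
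\[
K(M_{i,p},M_{i,p'})=\begin{cases}C_i\,\eta^{2-d}\big(|p-p'|^{2-d}+o(1)\big)\ \mbox{ with }C_i>0&\mbox{if }d\ge3,\\[3pt]
\pi^{-1}\big(|\ln\eta|+C_i-\ln|p-p'|\big)+o(1)&\mbox{if }d=2.\end{cases}
\]
Together with (\ref{Binomial}), this shows that the matrix of $-\bM_{ii}$ on $\mY_i$ is that of the form
\[
C_i\,\eta^{2-d}\big(Q_{s^{2-d}}+o(1)\big)\ \mbox{ if }d\ge3,\qquad\pi^{-1}\big((|\ln\eta|+C_i)\,Q_1+Q_{-\ln s}\big)+o(1)\ \mbox{ if }d=2 .
\]
In both cases Lemma \ref{LemPositivity} yields, for small $\eta$ and some $C>0$ independent of $\eta$,
\begin{equation}\label{Coercive}
-\Re e\,(\overline y^\top\bM_{ii}\,y)\ge C\|y\|_\eta^2\qquad\mbox{for all complex }y\in\mY_i .
\end{equation}

If $f$ is bounded in $C^1$ near $\gamma_i(0)$, then $|\sum_py_pf(M_{i,p})|\le C(|\sum_py_p|+\eta|y|)=o(1)\|y\|_\eta$. The kernel $K$ is smooth between distinct clusters. Hence, for $i\ne i'$, $y\in\mY_i$ and $y'\in\mY_{i'}$, we have
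\[
y^\top\bM y'=o(1)\|y\|_\eta\|y'\|_\eta,\qquad y^\top\bM c^{i'}=o(1)\|y\|_\eta,\qquad(c^i)^\top\bM c^{i'}=-\ell_i(K\ell_{i'})+o(1).
\]
Moreover (\ref{Diagonal}) gives $y^\top\bM c^i=0$ and $(c^i)^\top\bM c^i=\zeta_i$. With (\ref{Coercive}), we deduce that $\bM$ is uniformly invertible on $\mY:=\bigoplus_i\mY_i$ for the norm $\|\cdot\|_\eta$. For each $i$, there is thus a unique $y^i\in\mY$ such that $q^i:=c^i+y^i$ satisfies $y^\top\bM q^i=0$ for all $y\in\mY$, and $\|y^i\|_\eta\to0$. The Schur complement
\[
\bT^\eta(\theta):=\big((q^i)^\top\bM(\theta)\,q^{i'}\big)_{i,i'}
\]
converges uniformly to $\bT^0(\theta)$. By Cauchy's estimates, the convergence holds in $C^1$ near $\theta^*$. Therefore, for small $\eta$, the map $\bT^\eta$ has a real zero $\theta^\eta\to\theta^*$ at which its differential is bijective.

At $\theta^\eta$, the $q^i$ form a basis of $\ker\bM$, and $\sum_pq^i_p\Theta(M_p)$ tends to $\ell_i(\Theta)$ as $\eta\to0$. This gives (a) for small $\eta$. Since $\bM q^i=0$, we have $d\bT^\eta=((q^i)^\top(d\bM)\,q^{i'})_{i,i'}$ at this point. As $d\bM$ is diagonal, (b) follows.
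\end{proof}

\subsection{The fixed point procedure}

\begin{proof}[Proof of Proposition \ref{PropInduction}]
Take the points $M_p$ and the vector $Z^*$ of Proposition \ref{PropModel}. Let $\mathcal D$ be the set of $(t,\tau)$ with $|t-t^*|\le\delta$ and $|\tau_p-1|\le\delta$ for all $p$, where $\delta>0$ is small and fixed.

$\star$ \emph{Exact tuning.} For $j<J$ we have $k_j<k_J$. So Proposition \ref{PropAsymptotics} shows that the last $P$ diagonal entries of $\bB_j^\eps$ exceed $C\kappa^{-1}$ on $\mathcal D$, for some $C>0$, while the other entries are bounded. We can therefore eliminate $q$. This gives $q=O(\kappa|\alpha|)$ on the kernel and a Schur complement
\[
\bA_j^\eps(t,\tau)=\bA_j(t)+\bE_j^\eps(t,\tau).
\]
For $j=J$, we write $\bB_J^\eps(t,\tau)=\bB_J(t,Z^\eps(t,\tau))+\bE_J^\eps(t,\tau)$. The family $\bE^\eps:=(\bE^\eps_j)_{j\le J}$ is continuous on $\mathcal D$ and tends to zero uniformly.

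The family $(\bA_1(t),\dots,\bA_{J-1}(t),\bB_J(t,Z))$ is regular at $(t^*,Z^*)$. Indeed its differential is block triangular, and the diagonal blocks are onto by assumption and by Proposition \ref{PropModel}. Let $\bE\mapsto(\mathsf t(\bE),\mathsf Z(\bE))$ be the map given by Lemma \ref{LemStability}, and set
\[
\mathscr F^\eps(t,\tau):=\Big(\mathsf t\big(\bE^\eps(t,\tau)\big),\ \tau+\kappa\big(Z^\eps(t,\tau)-\mathsf Z(\bE^\eps(t,\tau))\big)\Big).
\]
Since $\kappa Z_p^\eps=1-\tau_p+o(1)$ for $j=J$, the continuous map $\mathscr F^\eps$ converges uniformly on $\mathcal D$ to the constant $(t^*,(1,\dots,1))$. By Brouwer's theorem, it has a fixed point $(t^\eps,\tau^\eps)$ for small $\eps$, and this point tends to the same constant. There we have $t^\eps=\mathsf t(\bE^\eps)$ and $Z^\eps=\mathsf Z(\bE^\eps)$. Consequently the kernels of $\bA_j^\eps$, $j<J$, and of $\bB_J^\eps$ have dimensions $n_j$ and $n_J$, and they converge to those of $\bA_j(t^*)$ and $\bB_J(t^*,Z^*)$. Since $\alpha=\sigma\Pi\phi$, the first condition in the definition of a tuned garden holds for small $\eps$.

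$\star$ \emph{Regularity.} We evaluate (\ref{Derivative}) on the normalised bases, using (\ref{Ansatz}) and item iii) of Proposition \ref{PropAsymptotics}.

For $j<J$, the second sum in (\ref{Ansatz}) is $O(\kappa^{1/2})$ in $\mH^1$ because $q=O(\kappa)$. So the normalised basis converges to the former one in $\mH^1(\Om_L(t^*))$, after stretching, and it tends to zero in the new resonators. This proves the claim on the norms. It also shows that $\partial_ta_j^\eps$, restricted to the kernel, converges to its former value, and that $\partial_\tau a_j^\eps$ tends to zero there.

For $j=J$, an element of the normalised basis is $\phi=\kappa^{-1}\sum_pq_pe_p+w$, with $w\in\mX^\eps$ and $\|w\|_{\mH^1}=o(\kappa^{-1/2})$. As $w$ has zero mean on $\sC_p$ and $|\sC_p|=\tau_p\kappa/k_J^2$, we find, for two such elements,
\[
\kappa\,\partial_ta_J^\eps(\phi,\phi')=o(1),\qquad\kappa\,\partial_{\tau_p}a_J^\eps(\phi,\phi')=-q_pq_p'+o(1).
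\]
Note that $q_pq'_p$ is the derivative of the bilinear form of $\bB_J$ with respect to $Z_p$. Thus, after multiplying its last block row by $\kappa$, the differential in $(t,\tau)$ converges to a block diagonal map which is onto. Hence it is onto for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
For a finite sequence, apply Proposition \ref{PropInduction} repeatedly, starting from $\Om^*$, and conclude with Lemma \ref{LemReduction}.

For an infinite sequence, denote by $\mathscr R_J$ the union of the resonators for $k_J$. At step $J$ we take $\eps$ so small that:
\begin{itemize}
\item the former height parameters move by at most $2^{-J-2}$, and the new ones are within $2^{-J-2}$ of $1$;
\item for $j<J$, the norms of the elements of the normalised bases increase by at most $2^{-J}$;
\item for all values in $[1/2;2]$ of the height parameters and all $v$ of class $\mH^1$,
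\begin{equation}\label{Tail}
\|v\|^2_{\mL^2(\mathscr R_J)}\le7k_J^{-2}\|\nabla v\|^2_{\mL^2(\mathscr R_J)}+2^{-J}\|v\|^2_{\mH^1(\Om^*_L)} .
\end{equation}
\end{itemize}
The last condition can be met according to (\ref{OneResonator}) below. All the height parameters converge. Let $\Om'$ be the union of $\Om^*$ and of all the resonators with their limit heights. Its boundary is Lipschitz except at $\xi=0$. By (\ref{Tail}), the $\mL^2$ norm on $\bigcup_{J>J_0}\mathscr R_J$ tends to zero as $J_0\to+\infty$, uniformly on the unit ball of $\mH^1(\Om'_L)$. The rest of $\Om'_L$ is Lipschitz. So the embedding $\mH^1(\Om_L')\subset\mL^2(\Om_L')$ is compact and $\Om'$ is a waveguide.

Fix $j$ and $m\le n_j$. For $J\ge j$, let $\phi^J$ be the $m$-th element of the normalised basis of $\cN_j$ at step $J$, transported to the limit heights. The stretching factors tend to one uniformly as $J\to+\infty$. Extend $\phi^J$ and its gradient by zero to $\Om'_L$. They are bounded in $\mL^2$, so a subsequence converges weakly to some $\phi\in\mH^1(\Om'_L)$ and to $\nabla\phi$. Testing the equation of $\phi^J$ with the transported restriction of any $v\in\mH^1(\Om'_L)$ and passing to the limit gives $a_j(\phi,v)=0$. Moreover $(\phi_1,\dots,\phi_{n_j})$ is the $m$-th canonical vector. Lemma \ref{LemReduction} yields $\bS(\Om',k_j)=\bS_j$.
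\end{proof}

\begin{remark}
Take $\Om=\R\times(0;1)$, one wavenumber $k\in((N-1)\pi;N\pi)$ and the target $\bS(\Om^0,k)$. Then $\dim\cN=n=2N$ and no flattening is needed. So $N(2N+3)$ resonators suffice to produce a defect which is perfectly invisible to the $N$ propagating modes.
\end{remark}

\begin{remark}
If $\partial\Om$ is smooth and the sequence is finite, $\partial\Om'$ can be taken smooth. Indeed, $\partial\Om^*$ is then smooth. Round the edges of the resonators of the final garden $\Om(t)$ with a fixed profile scaled by a factor $h$. The truncated domains are uniformly Lipschitz, so they have uniformly bounded $\mH^1$ extension operators \cite{Chen75}, and they converge in measure as $h\to0$. Weak limits of extended solutions therefore solve the limit problem. By Rellich's theorem and G\aa rding's inequality, the forms $\tilde a_j$ are then uniformly invertible, and the associated matrices $\bA_j^h(t)$, which are continuous in $t$, converge to $\bA_j(t)$ uniformly near the tuned value. With $s(\cdot)$ given by Lemma \ref{LemStability}, Brouwer's theorem provides a fixed point of $t\mapsto s((\bA_j^h(t)-\bA_j(t))_j)$. At this point the scattering matrices are again exactly the $\bS_j$.
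\end{remark}

\section{Justification of asymptotics}\label{SecJustif}

We prove Proposition \ref{PropAsymptotics}. Write $D:=\Om_L(t)$ and $D^\eps:=\Om^\eps_L(t,\tau)$, and let $\|\cdot\|$ be the norm of $\mH^1(D^\eps)$. Set $\tilde a^\eps(u,v):=a^\eps(u,v)+\sigma\,\Pi u\cdot\Pi v$. All the estimates are uniform in $(t,\tau)$, and the constants may depend on $J$.

\subsection{Estimates in one resonator}

For a new resonator (\ref{Resonator}), denote by $\langle v\rangle_0$, $\langle v\rangle_\eps$ and $\langle v\rangle_\sC$ the means of $v$ on $\Upsilon\times\{0\}$, on $\Upsilon\times\{\eps\}$ and on $\sC$. On a bounded Lipschitz domain, the trace is bounded from $\mH^1$ to $\mL^\varrho$ with $\varrho=2d/(d-1)$. We combine this with H\"older's inequality on $\Upsilon$, first in $\Om_L^*$ and then in the rescaled cavity $\eps^{-1}\sC$, where the aperture has measure $k_J^2\eps^2$ and where we also use the Poincar\'e inequality. This gives
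\begin{equation}\label{Means}
\kappa\langle v\rangle_0^2\le C\eps^{1/d}\|v\|^2_{\mH^1(\Om^*_L)},\qquad\kappa\big(\langle v\rangle_\eps-\langle v\rangle_\sC\big)^2\le C\eps^{2/d}\|\nabla v\|^2_{\mL^2(\sC)} .
\end{equation}
Integration along the neck and the Poincar\'e inequality in the cavity give
\begin{equation}\label{Neck}
\begin{gathered}
\kappa\big(\langle v\rangle_\eps-\langle v\rangle_0\big)^2\le\|\nabla v\|^2_{\mL^2(\sS)},\qquad\|v-\langle v\rangle_\sC\|_{\mL^2(\sC)}\le C\eps\|\nabla v\|_{\mL^2(\sC)},\\
\|v\|^2_{\mL^2(\sS)}\le C\eps\|v\|^2_{\mH^1(\Om_L^*)}+2\eps^2\|\nabla v\|^2_{\mL^2(\sS)} .
\end{gathered}
\end{equation}
Since $|\sC|\le2\kappa/k_J^2$, we deduce
\begin{equation}\label{OneResonator}
\|v\|^2_{\mL^2(\sS\cup\sC)}\le\big(6k_J^{-2}+o(1)\big)\|\nabla v\|^2_{\mL^2(\sS\cup\sC)}+o(1)\|v\|^2_{\mH^1(\Om_L^*)} .
\end{equation}

For $v\in\mX^\eps$, define $\mu_p(v):=-\kappa^{-1}a^\eps(e_p,v)$. A direct calculation, with means taken in the $p$-th resonator, gives
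\begin{equation}\label{Source}
\mu_p(v)=\langle v\rangle_0-\langle v\rangle_\eps+k^2\kappa^{-1}\int_{\sS_p}e_pv\,d\xi,\qquad a^\eps(e_p,e_p)=\kappa\Big(1-\tau_p\frac{k^2}{k_J^2}+O(\eps^2)\Big).
\end{equation}
From (\ref{Means}) and $|\sS_p|=\kappa\eps^2$, we obtain the key bound
\begin{equation}\label{SourceBound}
|\mu_p(v)|\le C\eps^{1/(2d)}\kappa^{-1/2}\|v\|\qquad\mbox{for all }v\in\mX^\eps .
\end{equation}

If $f\in\mH^1(D)$ is of class $C^1$ near the points $M_p$, we extend it to $\cE f\in\mX^\eps$ by setting $\cE f=f(\xi',0)(1-\xi_d/\eps)$ in the new necks and $\cE f=0$ in the new cavities. The $\mH^1$ norm of $\cE f$ in the new resonators is $O(\kappa^{1/2})$. Therefore
\begin{equation}\label{Extension}
\tilde a^\eps(\cE f,v)=\tilde a(f,v|_D)+O(\kappa^{1/2})\|v\|,\qquad\mu_p(\cE f)=f(M_p)+o(1),
\end{equation}
uniformly when $f$ is bounded in $C^1$ on fixed neighbourhoods of the $M_p$.

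\subsection{Stability and reduction to a matrix}

We claim that $\tilde a^\eps$ is invertible on $\mX^\eps$, uniformly for small $\eps$. As the form is symmetric, it suffices to exclude the existence of sequences $\eps\to0$, $(t,\tau)$ convergent and $v^\eps\in\mX^\eps$ such that $\|v^\eps\|=1$ and $\tilde a^\eps(v^\eps,\cdot)\to0$ in the dual of $\mX^\eps$. Up to a subsequence, and after stretching the former cavities, $v^\eps|_D$ has a weak limit $v$. Testing with $\cE f$ and using (\ref{Extension}), we get $\tilde a(v,f)=0$ for a dense set of $f$, so $v=0$. Thus $v^\eps\to0$ in $\mL^2(D)$ and $\Pi v^\eps\to0$. By (\ref{Neck}) and the zero mean condition, the $\mL^2$ norm of $v^\eps$ in the new resonators also tends to zero. Then $\liminf\tilde a^\eps(v^\eps,v^\eps)\ge1$, which is a contradiction.

We can now define $U_m^\eps,G_p^\eps\in\mX^\eps$ by
\[
\tilde a^\eps(U_m^\eps,v)=v_m,\qquad\tilde a^\eps(G_p^\eps,v)=\mu_p(v)\qquad\mbox{for all }v\in\mX^\eps .
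\]
By (\ref{SourceBound}), we have $\|G_p^\eps\|=o(\kappa^{-1/2})$ and $\mu_p(G_p^\eps)=o(\kappa^{-1})$.

Each $\phi\in\mH^1(D^\eps)$ can be written uniquely as $\phi=w+\kappa^{-1}\sum_pq_pe_p$ with $w\in\mX^\eps$. Set $\alpha:=\sigma\Pi\phi=\sigma\Pi w$. The form $a^\eps(\phi,\cdot)$ vanishes on $\mX^\eps$ if and only if $w=\sum_m\alpha_mU_m^\eps+\sum_pq_pG_p^\eps$. It vanishes at $e_p$ if and only if $\kappa^{-2}a^\eps(e_p,e_p)\,q_p=\mu_p(w)$. These last equations, together with $\sigma^{-1}\alpha=\Pi w$, read $\bB^\eps(\alpha,q)=0$ where
\[
\bB^\eps:=\diag\big(\sigma^{-1},\dots,\sigma^{-1},\kappa^{-2}a^\eps(e_1,e_1),\dots,\kappa^{-2}a^\eps(e_P,e_P)\big)-\mathbb G^\eps
\]
and $\mathbb G^\eps$ is the Gram matrix of $(U_1^\eps,\dots,U_r^\eps,G_1^\eps,\dots,G_P^\eps)$ for $\tilde a^\eps$. This proves the bijection (\ref{Ansatz}). The matrix $\bB^\eps$ is continuous in $(t,\tau)$ because stretching preserves $\mX^\eps$. Item i) follows from (\ref{Source}).

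\subsection{Convergence of the entries}

Let $g$ be one of the functionals $v\mapsto v_m$, or a functional $v\mapsto\int_Dfv\,dz$ where $\|f\|_{\mL^2(D)}\le1$ and $f$ vanishes on fixed neighbourhoods of the $M_p$. Let $U_g\in\mH^1(D)$ and $U_g^\eps\in\mX^\eps$ be the solutions with right hand side $g$ for $\tilde a$ and $\tilde a^\eps$. By reflection and interior regularity, $U_g$ is bounded in $C^1$ near the $M_p$. Stability and (\ref{Extension}) yield $\|U_g^\eps-\cE U_g\|=O(\kappa^{1/2})$. This completes the proof of iii) and shows that the upper left block of $\bB^\eps$ tends to $\bA(t)$. Using (\ref{SourceBound}) and (\ref{Extension}), we obtain next, uniformly in $g$,
\[
g(G_p^\eps)=\mu_p(U_g^\eps)=U_g(M_p)+o(1)=g(G(\cdot,M_p))+o(1).
\]
For $g(v)=v_m$, this gives $\tilde a^\eps(U_m^\eps,G_p^\eps)\to U_m(M_p)$. With the other functionals, it gives $G_p^\eps\to G(\cdot,M_p)$ in $\mL^2$ away from the points $M_1,\dots,M_P$. There both functions solve the Helmholtz equation with the Neumann condition. By reflection, the convergence holds in $C^1$ on compact subsets of $(B_J\cap\overline D)\setminus\{M_1,\dots,M_P\}$.

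Finally let $p\ne p'$. Take $\chi\in C_0^\infty(B_J)$ equal to one near $M_{p'}$ and to zero near the other points. For small $\eps$, it is constant on each new resonator, so multiplication by $\chi$ preserves $\mX^\eps$. Moreover $\mu_{p'}(\chi v)=\mu_{p'}(v)$ and $\mu_p(\chi v)=0$. Hence
\[
\mu_{p'}(G_p^\eps)=\tilde a^\eps(G_{p'}^\eps,\chi G_p^\eps)-\tilde a^\eps(G_p^\eps,\chi G_{p'}^\eps)=\int_D\nabla\chi\cdot\big(G_p^\eps\nabla G_{p'}^\eps-G_{p'}^\eps\nabla G_p^\eps\big)\,dz .
\]
The last integral converges to the same expression with $G(\cdot,M_p)$ and $G(\cdot,M_{p'})$, which equals $G(M_{p'},M_p)$ by Green's formula. Since $\mu_{p'}(G_p^\eps)=\tilde a^\eps(G_{p'}^\eps,G_p^\eps)$, this proves ii) and ends the proof of Proposition \ref{PropAsymptotics}. \qed

\section{Conclusion and discussion}

For sound hard walls, the scattering matrices at any set of wavenumbers with finitely many elements in each bounded interval can be prescribed independently, subject only to unitarity and symmetry. Besides invisible defects and exact cloaks, Theorem \ref{MainThm} provides exact mode converters, mirrors and phase shifters. Its proof involves the outlets only through the pairs $(\lambda_m,\varphi_m)$, so it applies to any finite number of cylindrical outlets with different cross-sections.

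Several questions remain. First, the construction is not quantitative. The necks are very thin compared with the spacing in a cluster, which is itself small, and we have no lower bound for the width of the frequency window in which the cloak is approximately effective. Second, Corollary \ref{MainCor} characterises the sets which are \emph{contained} in the invisibility set of a non trivial waveguide; we have not excluded additional invisibility wavenumbers. Third, Remark \ref{RmkLipschitz} shows that Lipschitz walls cannot realise arbitrary matrices along an arbitrary infinite sequence. It does not decide whether a non trivial waveguide with Lipschitz or smooth walls can be perfectly invisible at infinitely many wavenumbers.

\end{document}
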